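# Exact bounds on the melting of the ripplopolaron Wigner lattice in a multielectron bubble

Claude

*Autonomous unpublished manuscript*

**Abstract.** The melting of the Wigner lattice of ripplopolarons has so far been studied with Gaussian trial actions, which do not control the error in the electron displacement. We bound this displacement from both sides, at finite temperature and with fully retarded ripplons. The centroid of the electron path fluctuates exactly like a classical particle without a dimple. When the dimple dominates, the mean square radius about the centroid lies between $a^2$ and $2a^2$, up to explicit corrections, where $a$ is the width of the Gaussian strong-coupling state. The upper bound holds in any stable harmonic lattice, and the lower bound holds in the mean-field lattice. With the Lindemann criterion, the bounds place the melting pressure of a large bubble between 3.3 and 18 kPa at 1 K, and between 12 and 38 kPa at 4 K.

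## I. Introduction

An electron pressed against liquid helium deforms the surface and can become bound to its own dimple. The composite is called a ripplopolaron, after the ripplons from which the dimple is built [1,2]. The pressing field is especially large in a multielectron bubble (MEB), where it is produced by the other electrons and grows with the pressure on the liquid [3].

Tempere, Klimin, Silvera and Devreese [4] predicted that the electrons in an MEB form a Wigner lattice of ripplopolarons above a pressure of order $10^4$ Pa. They found that this lattice melts when the electrons leave their dimples. Their calculation combines the mean-field lattice of Fratini and Quémerais [5], Feynman's trial action and the Lindemann criterion. Klimin et al. [6] carried the method over to helium films and found a ripplopolaron liquid there. Rastelli and Ciuchi [7] included the normal modes of the lattice in a similar treatment of Fröhlich polarons.

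All of these calculations are variational. They bound the free energy, but not the displacement that enters the melting criterion. Rigorous results on polaron paths do exist [8–11]. They mainly concern the effective mass at zero temperature, and their confinement estimates contain unspecified constants, so they cannot locate a melting line.

The goal of this paper is to replace the variational estimate by explicit upper and lower bounds on the exact displacement, and to free the upper bound from the mean-field approximation.

In Sec. II we set up the action and separate the centroid. The upper bound is derived in Sec. III and the lower bound in Sec. IV. They are applied to melting in Sec. V, and their scope is discussed in Sec. VI.

## II. Action for a lattice of ripplopolarons

We put $\hbar=k_B=1$ and $\beta=1/T$, and use Gaussian units. For small displacements, the Hamiltonian of Ref. [4] is

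$$
\hat H=\frac{\hat{\bf p}^2}{2m}+\frac{m\omega^2}{2}r^2+\sum_{\bf q}\omega_q\hat a^+_{\bf q}\hat a_{\bf q}+\sum_{\bf q}M_qe^{i{\bf q\cdot r}}(\hat a_{\bf q}+\hat a^+_{-\bf q}). \tag{1}
$$

Here $m\omega^2=e^2/d^3$, with $d^{-2}$ the electron density, and

$$
\omega_q^2=\frac{\sigma q^3+pq/R_b}{\rho},\qquad M_q^2=\frac{F^2q}{2\rho\omega_q},\qquad F=\frac{2\pi e^2}{d^2}.
$$

The surface tension is $\sigma$, the helium density is $\rho$, the pressure is $p$, and the sums stand for $\int d^2q/(2\pi)^2$ over $q>1/R_b$.

We take the limit of a large bubble radius $R_b$. Then $p=2\pi e^2/d^4$ and $\omega_q=cq^{3/2}$, with $c=\sqrt{\sigma/\rho}$. Three scales remain:

$$
E_0=\frac{F^2}{8\pi\sigma}=\frac{e^2p}{4\sigma},\qquad a^2=\frac1{2mE_0},\qquad \ell=(\beta c)^{2/3}. \tag{2}
$$

The length $a$ minimizes the energy $1/(2ma^2)+E_0\ln a^2$ of a Gaussian state in its dimple. The length $\ell$ is the inverse wave number of a thermal ripplon, 0.525 nm at 1 K.

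Eliminating the ripplons multiplies the weight of a closed imaginary-time path by $e^{I[{\bf r}]}$. With $z=q^2$ and $\nu_n=2\pi n/\beta$,

$$
I[{\bf r}]=E_0\int_0^\beta\! ds\int_0^\beta\! dt\int\frac{dz}{z}\,P(z,s-t)\,J_0\big(\sqrt z\,|{\bf r}(s)-{\bf r}(t)|\big), \tag{3}
$$

$$
P(z,\tau)=\frac{\omega_q}{2}\sum_{l\in\mathbb Z}e^{-\omega_q|\tau+l\beta|}=\frac1\beta\sum_n\frac{\omega_q^2\,e^{i\nu_n\tau}}{\omega_q^2+\nu_n^2}. \tag{4}
$$

The divergence of (3) at small $z$ is a path-independent constant and is dropped. Appendix A.2 shows that the limit $R_b\to\infty$ exists.

To go beyond the mean field, we consider $N$ displacements ${\bf r}_j$ with the action

$$
S=\tfrac12(r,Ar)-\sum_jI[{\bf r}_j],\qquad A_n=m\nu_n^2+D_n. \tag{5}
$$

The operator $A$ acts as the matrix $A_n$ at frequency $\nu_n$. The dynamical matrices $D_n=D_{-n}$ are real, symmetric, nonnegative and uniformly bounded $2N\times2N$ matrices. They may contain any harmonic force between different electrons, retarded or not, and no lattice symmetry is assumed. The mean-field model (1) is the case $N=1$, $D_n=m\omega^2$.

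Write ${\bf r}_j(s)=\bar{\bf r}_j+{\bf x}_j(s)$, where $\bar{\bf r}_j$ is the time average, or centroid [12]. The functional $I$ does not depend on the centroids, and the quadratic term does not couple them to the ${\bf x}_j$. At every coupling they are therefore Gaussian with covariance $TD_0^{-1}$, once zero modes are removed. In the mean-field model,

$$
\langle r^2\rangle=\frac{2T}{m\omega^2}+b,\qquad b\equiv\langle|{\bf x}(s)|^2\rangle. \tag{6}
$$

It remains to bound the squared radius $b$. For a harmonic well of stiffness $\kappa$ it equals

$$
B(\kappa)=\frac2\beta\sum_{n\ne0}\frac1{m\nu_n^2+\kappa}=\frac{\coth\big(\tfrac\beta2\sqrt{\kappa/m}\big)}{\sqrt{m\kappa}}-\frac{2T}{\kappa}\le\frac1{\sqrt{m\kappa}}. \tag{7}
$$

For $E,\lambda\ge0$, let $b_*(E,\lambda)$ be the positive root $u$ of

$$
u=B\Big(m\omega^2+\frac E{u+\lambda}\Big). \tag{8}
$$

The sum in (7) shows that the right side of (8), divided by $u$, decreases strictly from $\infty$ to 0. The root is therefore unique, and $u\le b_*$ exactly when $u$ is at most the right side.

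## III. Upper bound on the ripplopolaron radius

Suppose that $D_n\ge m\omega^2$ for all $n\neq0$, where $\omega=0$ is allowed. We show that for every $j$, every $T>0$ and every coupling,

$$
\boxed{\;\langle|{\bf x}_j|^2\rangle\le b_*(E_1,\ell^2),\qquad E_1=\max(E_0-2T,0).\;} \tag{9}
$$

For $E_0>2T$, Eqs. (7) and (8) give $b_*^2\le(b_*+\ell^2)/(mE_1)$. Hence, for any phonon spectrum and any $N$,

$$
\langle|{\bf x}_j|^2\rangle\le\frac{2a^2}{1-2T/E_0}+\ell^2. \tag{10}
$$

### A. The dimple as a set of random springs

Appendix A.1 shows that, up to a constant,

$$
I[{\bf r}]=E_0\int_0^\beta\! ds\int_0^\beta\! dt\int_0^\infty\frac{dk}k\,w(s-t,k)\,e^{-k|{\bf r}(s)-{\bf r}(t)|^2/2}, \tag{11}
$$

where $w$ is even and periodic in time and satisfies

$$
w\ge0,\qquad|\beta w-1|\le(k/k_0)^{3/2},\qquad k_0=\frac{6^{2/3}}{2\ell^2}. \tag{12}
$$

For now we restrict $k$ to a window $[k_1,k_2]$ with $0<k_1<k_0<k_2$.

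We use the Gaussian mixture representation of Mukherjee and Varadhan [8], in the form developed in Refs. [9–11]. Expand $\exp\sum_jI[{\bf r}_j]$ in powers of $E_0$. Each term is a finite set $\xi$ of springs $\zeta=(j,s,t,k)$, where $\zeta$ joins ${\bf x}_j(s)$ to ${\bf x}_j(t)$ with stiffness $k$. Write $\Delta_\zeta\phi=\phi_j(s)-\phi_j(t)$. For given $\xi$, the zero-mean paths are Gaussian with the quadratic form

$$
(\phi,A_\xi\phi)=(\phi,A\phi)+\sum_{\zeta\in\xi}k|\Delta_\zeta\phi|^2 .
$$

Let $Z_\xi$ be the corresponding Gaussian integral. A set of $M$ springs has weight $Z_\xi\prod\mu(d\zeta)/M!$, with $\mu(d\zeta)=E_0\,w\,ds\,dt\,dk/k$ for each $j$. We denote the normalized average over $\xi$ by $\mathbb E$.

The exact covariance of the paths is $C=\mathbb E A_\xi^{-1}$. By time translation and time reversal, it acts at frequency $\nu_n$ as a real symmetric matrix $C_n$.

Let $\Gamma$ be the $2\times2$ covariance of $\Delta_\zeta x$ for given $\xi$, and let $\phi_\xi=A_\xi^{-1}f$ be the response to a zero-mean force $f$. Adding one spring gives

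$$
\frac{Z_{\xi+\zeta}}{Z_\xi}=\det(1+k\Gamma)^{-1/2},\qquad\Delta_\zeta\phi_{\xi+\zeta}=(1+k\Gamma)^{-1}\Delta_\zeta\phi_\xi. \tag{13}
$$

The first relation is a Gaussian average and the second is the Woodbury formula. Singling out one spring in the series gives Mecke's identity,

$$
\mathbb E\sum_{\zeta\in\xi}h(\zeta,\xi)=\int\mu(d\zeta)\,\mathbb E\Big[\frac{Z_{\xi+\zeta}}{Z_\xi}\,h(\zeta,\xi+\zeta)\Big].
$$

Apply it to the spring term in $(f,A_\xi^{-1}f)=(\phi_\xi,A_\xi\phi_\xi)$. The result is

$$
(f,Cf)=\mathbb E(\phi_\xi,A\phi_\xi)+E_0\sum_j\iint ds\,dt\;\mathbb E\big[\Delta\phi_\xi^{T}\,Q\,\Delta\phi_\xi\big], \tag{14}
$$

where $\Delta\phi=\phi_j(s)-\phi_j(t)$ and

$$
Q=\int_{k_1}^{k_2}dk\;w(s-t,k)\det(1+k\Gamma)^{-1/2}(1+k\Gamma)^{-2}.
$$

### B. The restoring force of the springs

The essential point is that $Q^{-1}$ is bounded by a linear function of $\Gamma$, whose average is a two-point function.

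Let $\gamma_1,\gamma_2$ be the eigenvalues of $\Gamma$. The weighted arithmetic–geometric mean inequality gives

$$
(1+k\gamma_1)^{5/2}(1+k\gamma_2)^{1/2}\le(1+k\tilde\gamma)^3,\qquad\tilde\gamma=\tfrac16(5\gamma_1+\gamma_2).
$$

The number $\tilde\gamma$ is the corresponding eigenvalue of $\tilde\Gamma=\frac23\Gamma+\frac16\operatorname{tr}\Gamma$. The map $\Gamma\mapsto\tilde\Gamma$ is linear and does not increase the largest eigenvalue.

By (12), $\beta w$ is at least the probability that $L>k$, where $L$ has density $\frac32L^{1/2}k_0^{-3/2}$ on $[0,k_0]$. For fixed $L$,

$$
\int_0^L\frac{dk}{(1+k\tilde\gamma)^3}=\Big[2\tilde\gamma+\frac2{L(2+L\tilde\gamma)}\Big]^{-1}\ge\frac1{2\tilde\gamma+1/L}.
$$

The mean of $1/L$ is $3/k_0<2\ell^2$. Jensen's inequality therefore yields

$$
Q\ge\frac1{2\beta}(\tilde\Gamma+\ell^2)^{-1}-\frac{k_1}\beta. \tag{15}
$$

Since $\|\phi_\xi\|\le\|f\|/(m\nu_1^2)$, the last term contributes only $O(k_1)$ to (14). It vanishes when the window is removed, and we omit it below. For any vectors $v,y$, Eq. (15) then implies

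$$
v^TQv\ge2\,y\cdot v-2\beta\,y^T(\tilde\Gamma+\ell^2)y. \tag{16}
$$

### C. Closing the inequality

Let $(C_n)_{jj}$ be the $2\times2$ diagonal blocks of $C_n$. For $n\ne0$, define

$$
\hat b=2\max_j\Big\|\frac1\beta\sum_{n'\ne0}(C_{n'})_{jj}\Big\|,\qquad g_n=\max_j\|(C_n)_{jj}\|,\qquad\Sigma_n=\frac{E_0}{\hat b+\ell^2+2Tg_n}.
$$

Note that $\langle|{\bf x}_j|^2\rangle\le\hat b$. With $\tau=s-t$, we have

$$
\mathbb E\Gamma=\frac2\beta\sum_{n'\ne0}(C_{n'})_{jj}(1-\cos\nu_{n'}\tau).
$$

Orthogonality of the cosines then gives

$$
\frac1\beta\int_0^\beta d\tau\,(1-\cos\nu_n\tau)\,(\mathbb E\tilde\Gamma+\ell^2)\le\hat b+2Tg_n+\ell^2=\frac{E_0}{\Sigma_n}. \tag{17}
$$

Take $f=f_0\cos\nu_ns$. The mean response is $\bar\phi=\mathbb E\phi_\xi=\psi\cos\nu_ns$, with $\psi=C_nf_0$. In (16) choose $v=\Delta\phi_\xi$ and the nonrandom vector $y=\Sigma_n\Delta\bar\phi/(2\beta E_0)$. For any periodic $h$,

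$$
\iint ds\,dt\,(\cos\nu_ns-\cos\nu_nt)^2h(s-t)=\beta\int_0^\beta d\tau\,(1-\cos\nu_n\tau)h(\tau).
$$

Together with (17), this shows that the last term of (14) is at least $\frac\beta2\Sigma_n|\psi|^2$. By convexity, the first term on the right of (14) is at least $\frac\beta2\psi^TA_n\psi$. The left side equals $\frac\beta2f_0^TC_nf_0$.

We now remove the window (Appendix A.2) and obtain $C_n\ge C_n(A_n+\Sigma_n)C_n$. This is equivalent to

$$
C_n\le(m\nu_n^2+D_n+\Sigma_n)^{-1}. \tag{18}
$$

In particular $g_n\Sigma_n\le1$, so that

$$
\Sigma_n(\hat b+\ell^2)=E_0-2Tg_n\Sigma_n\ge E_1 .
$$

Summing (18) over $n\neq0$ gives $\hat b\le B\big(m\omega^2+E_1/(\hat b+\ell^2)\big)$. This proves (9).

## IV. Lower bound on the ripplopolaron radius

We now consider the mean-field model (1). If $2\ell^2<a^2$, then

$$
\boxed{\;b\ge b_*(2E_2,0),\qquad E_2=E_0\,\frac{1+m\ell^2(2\omega+24T)}{1-2\ell^2/a^2}.\;} \tag{19}
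$$

To prove this we restrict the ripplons to $z_1<z<z_2$, so that the usual sum rules for the Hamiltonian apply. The bound will not depend on $z_1$ or $z_2$, and so passes to the limit.

### A. Virial theorem

Let $K$ be the mean kinetic energy of the electron and $V=T+m\omega^2b/2$ its mean lattice energy. By isotropy $C_n$ is a scalar, and

$$
U\equiv K-V=\frac1\beta\sum_{n\ne0}(1-A_nC_n).
$$

Let $\Phi(z,\tau)=\langle e^{i{\bf q}\cdot[{\bf r}(\tau)-{\bf r}(0)]}\rangle$. Invariance of the path integral under a rescaling of the integration variable ${\bf x}$ gives

$$
U=-E_0\int_{z_1}^{z_2}dz\int_0^\beta d\tau\,P\,\partial_z\Phi .
$$

We integrate by parts, using $0\le\Phi\le1$, which follows from the spectral representation below, and $\int P\,d\tau=1$. This gives

$$
U\le E_0(1+X),\qquad X=\frac34\int_{z_1}^{z_2}\frac{dz}z\,\frac1\beta\sum_{n\ne0}Y_n\chi_n, \tag{20}
$$

where

$$
Y_n=\frac{2\omega_q^2\nu_n^2}{(\omega_q^2+\nu_n^2)^2},\qquad\chi_n=\int_0^\beta d\tau\,\Phi\cos\nu_n\tau .
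$$

### B. The retardation term

Let $\mathcal S(dE)$ be the dynamic structure factor of the electron at wave vector ${\bf q}$. It is a probability distribution for the energy transfer $E$. Put $\epsilon=z/2m$. The identity

$$
e^{-i{\bf q\cdot r}}\hat He^{i{\bf q\cdot r}}=\hat H+\epsilon+{\bf q}\cdot\hat{\bf p}/m
$$

shows that $E$ has mean $\epsilon$ and variance $2\epsilon K$. By Chebyshev's inequality, the weight of $E<\epsilon/2$ is at most $8K/\epsilon$.

Detailed balance gives

$$
\Phi=\int\mathcal S(dE)\,\frac{\cosh E(\beta/2-\tau)}{\cosh(\beta E/2)},\qquad
\chi_n=\int\mathcal S(dE)\,\frac{2E\tanh(\beta E/2)}{E^2+\nu_n^2}.
$$

The last integrand is nonnegative and at most $2/|E|$, and its sum over all $n$ is $\beta$. Treating $E<\epsilon/2$ and $E\ge\epsilon/2$ separately,

$$
\frac1\beta\sum_{n\ne0}Y_n\chi_n\le\frac{8K}\epsilon\max_{n\ne0}Y_n+\frac4\epsilon\,\frac1\beta\sum_{n\ne0}Y_n .
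$$

In terms of $\eta=z\ell^2$ we have $\beta\omega_q=\eta^{3/4}$, and

$$
\max_{n\ne0}Y_n\le\tfrac12\min\Big(1,\frac{\eta^{3/2}}{\pi^2}\Big),\qquad
\sum_{n\ne0}Y_n\le\beta\omega_q\coth\frac{\beta\omega_q}2-2\le\min\Big(\eta^{3/4},\frac{\eta^{3/2}}6\Big).
$$

The integrals of these two minima against $d\eta/\eta^2$ are $3\pi^{-4/3}$ and $6^{2/3}$. Therefore

$$
X\le6m\ell^2\big(3\pi^{-4/3}K+6^{2/3}T\big)\le m\ell^2(4K+20T). \tag{21}
$$

If $b>1/(m\omega)$, then (19) already follows from (7) and (8). Otherwise $K\le U+T+\omega/2$. Inserting this in (20) and (21), and using $4m\ell^2E_0=2\ell^2/a^2$, gives $U\le E_2$.

### C. From the virial to the radius

The last step is a convexity argument in the spirit of Falk and Bruch [13]. By the Thomas–Reiche–Kuhn sum rule, there is a probability measure $\Pi$ on $\kappa\ge0$ such that $C_n=\int\Pi(d\kappa)/(m\nu_n^2+\kappa)$ for $n\ne0$. Hence

$$
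b=\int B\,d\Pi,\qquad U=\int G\,d\Pi,\qquad G(\kappa)=\tfrac12(\kappa-m\omega^2)B(\kappa).
$$

The function $G$ increases without bound, and

$$
-\frac{B'}{G'}=\frac{2\sum_{n\ne0}(m\nu_n^2+\kappa)^{-2}}{\sum_{n\ne0}A_n(m\nu_n^2+\kappa)^{-2}} .
$$

This ratio decreases with $\kappa$, because a larger $\kappa$ shifts the weights toward larger $A_n$. Thus $B$ is a convex and decreasing function of $G$.

Jensen's inequality and $U\le E_2$ give $b\ge B(\kappa_*)$, where $G(\kappa_*)=E_2$. The last equation reads $\kappa_*=m\omega^2+2E_2/B(\kappa_*)$, so $B(\kappa_*)=b_*(2E_2,0)$. This proves (19).

## V. Melting of the ripplopolaron lattice

For $T\ll E_0$ and $\ell\ll a$, the lower bound (19) reduces to the result of a Gaussian trial wave function. The upper bound (9) reduces to the same result at half the coupling. If also $\omega\ll E_0$, then to leading order

$$
a^2\le b\le2a^2. \tag{22}
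$$

In this regime the Gaussian approximation can only underestimate the radius, and by at most a factor $\sqrt2$.

Reference [4] applies the Lindemann criterion separately to two coordinates of the trial system. These are not observables of (1), so we apply it to the electron displacement itself. The lattice is taken to be stable when $\langle r^2\rangle\le\delta_0^2d^2$. We use $\delta_0=0.13$, which Ref. [4] extracted for this same quantity from the experiment of Grimes and Adams [14].

By (6), the criterion reads

$$
b\le u\equiv\delta_0^2d^2\Big(1-\frac T{T_{cl}}\Big),\qquad T_{cl}=\frac{\delta_0^2e^2}{2d}. \tag{23}
$$

No coupling, however strong, can therefore stabilize the lattice above the classical temperature $T_{cl}$. Below $T_{cl}$, Eqs. (8), (9) and (19) give two explicit tests:

$$
\text{solid if}\quad B_+\equiv B\Big(\frac{e^2}{d^3}+\frac{E_1}{u+\ell^2}\Big)\le u, \tag{24}
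$$

$$
\text{molten if}\quad B_-\equiv B\Big(\frac{e^2}{d^3}+\frac{2E_2}u\Big)>u\quad\text{and}\quad 2\ell^2<a^2. \tag{25}
$$

As in Ref. [4], we take $\sigma=3.6\times10^{-4}$ J/m² and $\rho=145$ kg/m³ at all temperatures. With $p$ in kPa and $T$ in K,

$$
d=34.70\,p^{-1/4}\ \text{nm},\quad E_0=11.604\,p\ \text{K},\quad\ell^2=0.2758\,T^{-4/3}\ \text{nm}^2 .
$$

We also need $1/m=884.26$ K nm² and $e^2=16710$ K nm. Table I lists a pressure $p_-$ that satisfies (25) and a pressure $p_+$ that satisfies (24), obtained by direct substitution. The displacement is continuous in $p$, so a melting point lies between them.

**Table I.** Bounds on the melting pressure. Pressures are in kPa, and $u$ and $B_\pm$ are in nm².

| $T$ (K) | $p_-$ | $u$ | $B_-$ | $p_+$ | $u$ | $B_+$ |
|---|---|---|---|---|---|---|
| 0.5 | 2.3 | 12.08 | 12.16 | 18 | 4.51 | 4.49 |
| 1 | 3.3 | 9.16 | 9.21 | 18 | 4.22 | 4.19 |
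| 2 | 5.4 | 5.93 | 5.96 | 23 | 3.29 | 3.24 |
| 4 | 12 | 2.77 | 2.80 | 38 | 1.99 | 1.97 |

The intervals fix the melting density to within a factor between 1.8 and 2.8. Without dimples, $\sqrt{\langle r^2\rangle}/d$ would exceed 0.23 at each $p_+$. The solid found here is thus held together by the dimples.

By (7), a simpler sufficient condition for (24) is

$$
\frac{mE_1u^2}{u+\ell^2}\ge1 .
$$

Its left side increases with $p$, because $E_1d^4$ and $u/d^2$ increase while $d$ decreases. At the four temperatures of the table it holds at all pressures above 22, 22, 26 and 41 kPa, respectively.

## VI. Discussion

The bounds confirm the order of magnitude predicted in Ref. [4] without a trial action. They also show where the picture of melting by dissociation applies. By (23), the centroid supplies the fraction $T/T_{cl}$ of the mean square displacement at melting. Across the intervals of Table I, this fraction is about 6–10% at 0.5 K, where melting is indeed governed by the size of the ripplopolaron. At 4 K it is about 40–53%, so the motion of the ripplopolaron as a whole matters equally.

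For films, Klimin et al. [6] observed that the center-of-mass fluctuation of their trial system depends only weakly on the coupling. Equation (6) is an exact counterpart of that observation. In a full lattice, the centroid term $TD_0^{-1}$ carries the familiar dependence on system size, while the bound (10) is independent of $N$.

The factor 2 in (22) can be traced to the integral $\int_0^\infty dk\,(1+k\gamma)^{-3}=1/(2\gamma)$ behind (15). We do not claim that it is optimal. The bounds also lose their strength when $\ell$ reaches $a$, near 0.1 K for the pressures considered, so they do not settle the case $T=0$.

Finally, these are theorems about the locally flat model with harmonic lattice forces and without exchange. The Lindemann criterion remains phenomenological, and we have not proved long-range order. Nor do we address the shape of the bubble. Guo, Jin and Maris [15] found that a free bubble at rest is unstable against fission at positive pressure. Observing the lattice at the pressures of Table I therefore requires some means of stabilizing the surface.

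## VII. Conclusions

The displacement of a ripplopolaron in a harmonic Wigner lattice splits exactly into a classical centroid part and an internal radius. Writing the ripplon interaction as a set of random springs bounds the radius from above, for any phonon spectrum. A virial theorem and sum rules bound it from below in the mean-field lattice. Together they turn the variational estimate of the melting pressure into an interval with proven endpoints, within the model and the Lindemann criterion.

## Appendix A: The retarded ripplon interaction

### 1. Decomposition into Gaussians

By (4), $P/z$ is a sum of terms $\frac c2z^{-1/4}\exp(-c|\tau+l\beta|z^{3/4})$. Each is completely monotone in $z$, because $z^{-1/4}$ is completely monotone and $z^{3/4}$ is a Bernstein function. The same mechanism is used at $T=0$ in Ref. [11]. By Bernstein's theorem, $P/z$ is the Laplace transform of a positive measure.

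To identify this measure, note that the $n$th Fourier coefficient of $P/z$ is $z^{1/2}/(z^{3/2}+\nu_n^2/c^2)$. Its inverse Laplace transform at the point $v$ is $\mathcal E(t_n)$, with $t_n^{3/2}=\nu_n^2v^{3/2}/c^2$ and

$$
\mathcal E(t)=\frac43e^{-t/2}\cos\frac{\sqrt3\,t}2-\frac1\pi\int_0^\infty\frac{\sqrt y\,e^{-yt}}{1+y^3}\,dy .
$$

This is the standard decomposition of a Mittag-Leffler function into the contributions of two poles and a cut. It gives $\mathcal E(0)=1$, $|\mathcal E|\le5/3$ and

$$
|\mathcal E(t)|\le\Big[\frac43\Big(\frac3{\rm e}\Big)^{3/2}+\frac1{2\sqrt\pi}\Big]t^{-3/2}<2t^{-3/2}.
$$

The series $w=\beta^{-1}\sum_n\mathcal E(t_n)e^{i\nu_n\tau}$ thus converges absolutely, with

$$
|w|\le\text{const}\,(1+v^{-3/4}). \tag{A1}
$$

Termwise integration gives $P/z=\int_0^\infty e^{-vz}w\,dv$, so $w\ge0$ by uniqueness of the Laplace transform. Since $\sum_{n\ne0}\nu_n^{-2}=\beta^2/12$, we also have

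$$
|\beta w-1|\le\tfrac16(\ell^2/v)^{3/2}.
$$

Now use $\int_0^\infty dz\,e^{-vz}J_0(\sqrt z\,r)=e^{-r^2/4v}/v$ and put $k=1/(2v)$. This yields (11) and (12).

### 2. Removal of the cutoffs

Let $\varrho_n(z)$ be the angular average of $|\beta^{-1}\int_0^\beta ds\,e^{i{\bf q\cdot r}(s)+i\nu_ns}|^2$. Then $\varrho_n\ge0$ and $\sum_n\varrho_n=1$. For a finite bubble,

$$
I=\beta E_0\int_{z>R_b^{-2}}dz\sum_n\frac{\varrho_n(z)}{z+p/(\sigma R_b)+\nu_n^2/(c^2\sqrt z)} .
$$

Fix $z_0>0$. For $z<z_0$, subtract the path-independent term $1/[z+p/(\sigma R_b)]$ from the integrand. What remains lies between $-(1-\varrho_0)/z$ and 0, and this lower bound is integrable for every continuous path.

For $z>z_0$, the integrand is nonnegative and at most its value at $R_b=\infty$. The step function at $z_0$ is bounded by a multiple of $1-e^{-z/z_0}$, which replaces $e^{-r^2/4v}/v$ by

$$
\frac{e^{-r^2/4v}}v-\frac{e^{-r^2/4(v+1/z_0)}}{v+1/z_0}.
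$$

This difference is at most $1/(z_0v^2)$, and also at most its first term. By (A1), the subtracted functional therefore obeys

$$
I\le\text{const}\Big(1+\iint ds\,dt\,|{\bf r}(s)-{\bf r}(t)|^{-3/2}\Big), \tag{A2}
$$

uniformly in the cutoffs. The same bound holds for the windows of Secs. III and IV. For the window in $k$, one subtracts 1 from the Gaussian in (11) when $k<k_0$. Up to a constant, all three regularizations converge pathwise to (3).

The right side of (A2) has finite exponential moments of every order for a Brownian loop. Indeed, Jensen's inequality in $s$ and cyclic invariance reduce this to a Brownian bridge in a potential proportional to $-r^{-3/2}$. That potential is in the two-dimensional Kato class, so its heat kernel is bounded [16]. The terms $D_n\ge0$ only lower the weight.

Dominated convergence now shows that all covariances converge as the cutoffs are removed, and that they depend continuously on $p$.
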